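\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{note}{{\bf Note}}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ca}{\mathbf{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Stability and Instability of Wendland Kernel Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kernels whose native space is a Sobolev space share one $L_2$ theory. It is natural to expect that they also share the uniform theory known for surface splines: bounded Lebesgue constants, stable projections, and approximation order equal to the smoothness of the target. We show that all three fail for Wendland's compactly supported kernels in odd dimension $d\ge3$, once the domain is wider than the support radius. In $\reals^3$ the Lebesgue constant is $N^{1/2-o(1)}$ for every quasi-uniform set of $N$ centers. On grids it has exact order $\sqrt N$, so the general upper bound of De Marchi and Schaback is sharp. We also determine which truncated polynomial kernels are stable on $\reals^d$. If the native space is $H^s$, they are exactly those that vanish to order at least $2s-1$ at the edge of their support.
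\end{abstract}

\maketitle

\section{Introduction}
A kernel method approximates a function on $\Omega\subset\reals^d$ from the space $S_\Xi$ spanned by the translates $\Phi(\cdot-\xi)$, $\xi\in\Xi$, of one fixed function. Suppose that $\widehat\Phi(\omega)\asymp(1+|\omega|)^{-2s}$, so that the native space is $H^s$, and that the $N$ centers are quasi-uniform with spacing $h$. The $L_2$ behavior of such methods is well understood; see \cite{Wend,NWW} and, for recent results, \cite{HRW,Wenzel}. Passing from $L_2$ to the uniform norm, however, costs a factor $h^{-d/2}\asymp\sqrt N$.

In their work on $SO(3)$, Hangelbroek and Schmid \cite{HS} describe a program for removing this loss. One first shows that $S_\Xi$ approximates in $L_p$ with order equal to the $L_p$ smoothness of the target. One then shows that interpolation and least squares are stable, so that they inherit this order. The program has been carried out for Green's functions of various elliptic differential operators \cite{DR,HS,HNW,HNSW,HNW2}. Whether it extends to all Sobolev kernels has remained open. De Marchi and Schaback \cite{DS} proved that the Lebesgue constant $\Lambda$ is always $O(\sqrt N)$, and their experiments suggested that it is bounded. The main test case is Wendland's family of compactly supported kernels \cite{W95}, such as $(1-|x|)_+^4(4|x|+1)$ on $\reals^3$. For these, some $L_p$ error estimates are given in \cite{Ward}, and Lebesgue constants can be bounded if the support is shrunk together with $h$, see \cite{LR}.

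This article answers the question in the negative. Consider a Wendland kernel of any smoothness, with fixed support radius smaller than the diameter of the domain.
\begin{itemize}
\item In $\reals^3$ we have $\Lambda=N^{1/2-o(1)}$ for {\em every} quasi-uniform set. On grids $\Lambda\asymp\sqrt N$ in every odd dimension $d\ge3$. In every dimension $d\ge3$, $\Lambda$ grows like a power of $N$ (Theorem \ref{lower}). In particular, interpolation in $\reals^3$ diverges for some $C^1$ functions.
\item In odd dimension $d\ge3$ no other scheme repairs this. Every linear projection onto $S_\Xi$, least squares included, has polynomially growing norm (Theorem \ref{proj}). Even {\em best} uniform approximation from $S_\Xi$ misses the order $h^t$ on $C^t$, for every $t>0$ (Theorem \ref{jackson}).
\item Stability is decided by the order $\nu$ of the zero at the edge of the support. On $\reals^d$, a truncated polynomial kernel has bounded Lebesgue constants if and only if $\nu\ge2s-1$, and it then has the expected uniform rates (Theorem \ref{upper}). Thus the planar Wendland kernels are stable, and on $\reals^3$ so is $(1-|x|)^5_+(5|x|+1)$, which has the same native space as the kernel displayed above.
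\end{itemize}

The cause is that the edge of the support acts like a wave propagator, which preserves $L_2$ norms but can focus. The corresponding oscillating term in $\widehat\Phi$ is known, see \cite{BFFP}. The closest earlier observation we know of comes from statistics: kriging with the triangular or spherical covariance gives weight to data at the distance of the range \cite{SH,Stein}. One wave accounts for growth of order $h^{-(d-1)/2}$. The remaining factor $h^{-1/2}$ appears because the centers scatter this wave into a second one. To control that step for arbitrary centers we use the local smoothing theorem of Guth, Wang and Zhang \cite{GWZ}.

Section 2 collects the facts about centers and waves that we need, and Section 3 introduces the kernels. Section 4 applies the localization procedure of \cite{DR,HS} and isolates the part of the kernel that resists it. The main results are proved in Section 5. Section 6 lists what remains open.

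\section{Background}
\subsection{Basic Facts}
Throughout, $d\ge2$, and $\Omega$ is either $\reals^d$ or a bounded open set satisfying an interior cone condition. The support radius of the kernel will be $1$. We assume that $\Omega$ contains two points $x_0$ and $x_0+e$ with $|e|=1$; this holds if $\Omega$ is connected and has diameter greater than $1$. Fix $0<r<1/100$ such that the balls of radius $5r$ about these two points lie in $\Omega$.

The centers $\Xi\subset\overline\Omega$ are {\em quasi-uniform}: distinct centers are at least $h$ apart, and every point of $\Omega$ is within $\rho h$ of a center. Constants $c,C>0$ may depend on $\Omega$, $\rho$ and the kernel, but not on $h$ or $\Xi$. We always take $h$ sufficiently small. The theorems are stated in the original variables. {\em In all lemmas and proofs we dilate by $R:=1/h$}, so that $\Xi$ is $1$-separated and fills $\Omega_R:=R\Omega$. We write $O(R^{-\infty})$ for a quantity that is $O(R^{-K})$ for every $K$.

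Fix $s>d/2$ and an integer $L\ge s$. By \cite[Theorem 3.14]{Wend} there is a {\em coefficient kernel} $\ca:\Xi\times\Omega_R\to\reals$ and a constant $C_1$ with
$$\ca(\xi,x)=0\ \text{ if }|\xi-x|>C_1,\qquad \sum_\xi|\ca(\xi,x)|\le C_1,\qquad \sum_\xi\ca(\xi,x)p(\xi)=p(x)$$
for all polynomials $p$ of degree less than $L$. Put $\ca_x:=\sum_\xi\ca(\xi,x)\delta_\xi$. We may take $\ca_x=\delta_x$ for $x\in\Xi$. If $\Xi$ is a grid, we take $\ca$ invariant under integer translations away from the boundary.

A {\em difference at $y$} is a measure $D$ of total variation at most $C$, supported in $B(y,C)$, that annihilates polynomials of degree less than $L$. An example is $\delta_y-\ca_y$. Every difference satisfies $|\widehat D(\omega)|\le C\min(1,|\omega|^L)$. If $Y$ is $1$-separated and $D_y$ is a difference at $y$, then for $f\in H^s$
\begin{equation}\label{sample}
\sum_{y\in Y}\sup_{B(y,C)}|f|^2\le C\|f\|_{H^s}^2,\qquad
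\sum_{y\in Y}|D_y(f)|^2\le C\int|\omega|^{2s}|\widehat f|^2\dif\omega .
\end{equation}
The first inequality is the localized Sobolev embedding. For the second, split $f=f_0+f_1$ into frequencies below and above $1$. Bound $|D_y(f)|$ by $C\sup_{B(y,C)}(|\nabla^Lf_0|+|f_1|)$, and apply the first inequality.

\subsection{Waves}
Let $Q\subset\reals^d\setminus\{0\}$ be compact, let $j\neq0$ be a fixed integer, and let $R^{-1}\le\eps\le R^{1/2}$. A {\em wave of index $j$ and width $\eps$} is a function $w$ with
$$\widehat w(\omega)=e^{ijR|\omega|}\,\eps^d a(\eps\omega),$$
where $a$ ranges over a bounded subset of $C_c^\infty(Q)$. For every $K$,
\begin{equation}\label{wave}
|w(x)|\le C_K(\eps/R)^{(d-1)/2}\Bigl(1+\bigl||x|-|j|R\bigr|/\eps\Bigr)^{-K}.
\end{equation}
Moreover, if $x/R$ lies outside a fixed neighborhood of $\{-j\omega/|\omega|:\omega\in Q\}$, then
\begin{equation}\label{tail}
|w(x)|\le C_K\bigl((R+|x|)/\eps\bigr)^{-K}.
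\end{equation}
Both are standard \cite[Chapter 1]{Sogge}. Estimate \eqref{tail} is integration by parts, and \eqref{wave} follows from stationary phase on the sphere and integration by parts in $|\omega|$. For $\eps\le1$, \eqref{wave} shows that the values of $w$ on a $1$-separated set have $\ell_2$ norm at most $C\eps^{(d-1)/2}$.

The local smoothing theorem \cite{GWZ} states that for every $\eta>0$,
$$\|e^{i\tau\sqrt{-\Delta}}f\|_{L_4(\reals^2\times[1,2])}\le C_\eta\|(1-\Delta)^{\eta/2}f\|_{L_4(\reals^2)}.$$
After rescaling, this says that if $f\in L_4(\reals^2)$ has spectrum in a fixed ball, then
\begin{equation}\label{smoothing}
\int_{cR}^R\|e^{i\tau\sqrt{-\Delta}}f\|_4^4\dif\tau\le C_\eta R^{1+\eta}\|f\|_4^4 .
\end{equation}

A wave of width $1$ has height $R^{-(d-1)/2}$. The next lemma says that after scattering it spreads over a solid region, with height about $R^{-d/2}$.

\begin{lemma}\label{two}
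Let $Q_1,Q_2\subset\reals^d$ be compact sets such that any $\omega\in Q_1$ and $\omega'\in Q_2$ are linearly independent and satisfy $|\omega|<|\omega'|$. Let $\widehat w=e^{\pm iR|\omega|}a_1$ and $\widehat g=e^{iR|\omega|}a_2$, with $a_i$ in a bounded subset of $C_c^\infty(Q_i)$. For weights $|\sigma_y|\le1$ supported on a $1$-separated set of at most $CR^d$ points, put
$$F_\sigma(x,z):=\sum_y\sigma_y\,g(y-x)\,w(z-y).$$
\begin{enumerate}
\item[(a)] If $\sigma_y=\vartheta(y/R)$, $y\in\ints^d$, for a fixed $\vartheta\in C_c^\infty$, then $|F_\sigma|\le CR^{-d/2}$.
\item[(b)] If $d=3$, then $\|F_\sigma\|_{L_4(\reals^6)}\le C_\eta R^\eta$ for every $\eta>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma=\sum\sigma_y\delta_y$. Then $F_\sigma(x-Rv,x+Rv)=\sigma*P_v(x)$, where $P_v(x):=g(Rv-x)w(Rv+x)$. Writing $\omega'=\omega-\kappa$, we have
$$\widehat{P_v}(\kappa)=(2\pi)^{-d}\int e^{iR\varphi}a_1(\omega)a_2(\omega')\dif\omega,\qquad \varphi=v\cdot(\omega+\omega')\pm|\omega|+|\omega'|.$$
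The Hessian of $\varphi$ in $\omega$ is $\pm|\omega|^{-1}\Pi_\omega+|\omega'|^{-1}\Pi_{\omega'}$, where $\Pi_\omega$ projects onto $\omega^\perp$. On the plane spanned by $\omega,\omega'$ this is a sum of two rank one forms with independent directions. On the orthogonal complement it is a nonzero scalar. Hence it is nondegenerate.

At a critical point, $2v\pm\omega/|\omega|+\omega'/|\omega'|=0$. Thus $0<|v|<1$ and
$$\pm\omega/|\omega|=-v+v',\qquad\omega'/|\omega'|=-v-v',\qquad v'\perp v,\quad|v'|=\sqrt{1-|v|^2}.$$
The component of $\kappa=\omega-\omega'$ orthogonal to $v$ is $\kappa_\perp=(|\omega'|\pm|\omega|)v'$, a positive multiple of $v'$. So $(v,\kappa)$ determines $v'$, and hence the critical point. The critical value is $v'\cdot\kappa=|v'||\kappa_\perp|$. Stationary phase with parameters gives
$$\widehat{P_v}(\kappa)=R^{-d/2}e^{i\tau|\kappa_\perp|}q_v(\kappa)+r_v(\kappa),\qquad\tau:=R\sqrt{1-|v|^2}.$$
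Here $q_v$ and $r_v$ are supported in a fixed ball. The functions $q_v$ are bounded in $C^\infty$ and vanish unless $c\le|v|\le1-c$. Every derivative of $r_v$ is $O\bigl((R+R|v|)^{-K}\bigr)$ for all $K$.

In case (a), Poisson summation shows that $\widehat\sigma$ has bounded $L_1$ norm on each fixed ball, and the claim follows.

In case (b), let $f=\varrho*\sigma$, where $\widehat\varrho\in C_c^\infty$ equals $1$ on the ball above. Then $\|f\|_4^4\le CR^3$ and $\sigma*P_v=f*P_v$. The multipliers $q_v$ are uniformly bounded on $L_4$, and the contribution of $r_v$ is $O(R^{-\infty})$. Fix the direction of $v$. On the relevant range, $\tau\in[cR,R]$ and $|\mathrm d|v|/\mathrm d\tau|\le C/R$. Applying \eqref{smoothing} in each plane orthogonal to $v$, and then integrating over planes and directions, we get
$$\|F_\sigma\|_4^4=(2R)^3\int\|f*P_v\|_4^4\dif v\le C_\eta R^3R^{-6}R^\eta R^3 .\qedhere$$
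\end{proof}

\section{Truncated Polynomial Kernels}
\begin{definition}
A {\em truncated polynomial kernel} is a function $\Phi(x)=\phi(|x|)$ on $\reals^d$ with the following properties. On $[0,1]$, $\phi$ is a real polynomial with a zero of exact order $\nu\ge1$ at $1$. On $[1,\infty)$ it vanishes. Finally, $\widehat\Phi(\omega)\asymp(1+|\omega|)^{-2s}$ for some $s>d/2$. We put
$$\beta:=\nu+\tfrac{d+1}2-2s .$$
\end{definition}

From now on $\Phi$ is such a kernel and $L\ge2s+\nu+2d$.

\begin{note}\label{wendland}
Wendland's function $\phi_{d,m}$ is obtained from $(1-t)_+^{\lfloor d/2\rfloor+m+1}$ by applying the map $\phi\mapsto\int_t^\infty u\phi(u)\dif u$ a total of $m$ times. For $d\ge3$ it satisfies the definition with $2s=d+2m+1$ \cite[Theorem 10.35]{Wend}. Restriction to a subspace integrates out Fourier variables, so it preserves the definition, with $2s-d$ unchanged. This covers $\phi_{2,m}=\phi_{3,m}$. Since $\nu=\lfloor d/2\rfloor+2m+1$, Wendland's kernels have
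$$\beta=0\ \text{ for odd }d,\qquad\beta=\tfrac12\ \text{ for even }d .$$
The restriction of $\phi_{2d-1,m}$ to $\reals^d$ has the same $s$ as $\phi_{d,m}$, and has $\nu=2s-1$.
\end{note}

\subsection{The Fourier transform}
Using a smooth radial cutoff, write $\Phi=\Phi_0+\Phi_1$, with $\Phi_0$ supported in $|x|\le3/4$ and $\Phi_1$ in $1/2\le|x|\le1$.

\begin{lemma}\label{fourier}
The function $p_0:=\widehat\Phi_0$ is a radial classical symbol of exact order $-2s$. For $|\omega|\ge1$,
$$\widehat\Phi_1=e^{i|\omega|}p_++e^{-i|\omega|}p_-,$$
where $p_+$ and $p_-=\overline{p_+}$ are radial classical symbols of exact order $-2s-\beta$. For large $|\omega|$ we have $2|p_+|\le(1-c)p_0$. The lowest odd power in $\phi$ is $2s-d$, and $\beta\in\{0,\frac12,1,\dots\}$. If $\beta=0$, then $d$ is odd, so $d\ge3$.
\end{lemma}
\begin{proof}
Even powers of $|x|$ are smooth. An odd power $|x|^j$, after cutting off, contributes a nonzero multiple of $|\omega|^{-d-j}$ plus a rapidly decreasing term. So $p_0$ is a classical symbol whose order is determined by the lowest odd power.

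The Fourier transform of the unit sphere is $\sum_\pm e^{\pm i|\omega|}a_\pm$, with classical symbols $a_\pm$ of exact order $-(d-1)/2$. Compute $\widehat\Phi_1$ in polar coordinates and integrate by parts in $|x|$. Boundary terms arise only at $|x|=1$, and the first nonzero one appears after $\nu+1$ steps. This gives $p_\pm$, of exact order $-\nu-(d+1)/2$.

The argument of $p_+$ converges at infinity. Hence there are arbitrarily large $|\omega|$ where $\widehat\Phi_1=0$, and others where $\widehat\Phi_1=-2|p_+|$. At the former, $p_0\asymp|\omega|^{-2s}$. At the latter, $p_0-2|p_+|\ge c|\omega|^{-2s}$. Comparing leading terms gives the remaining claims.
\end{proof}

In the dilated variables we use the kernel $k(x):=R^{2s-d}\Phi(x/R)$, and define $k_0,k_1$ in the same way. Putting $\widehat k_\pm(\omega):=R^{2s}p_\pm(R\omega)$, we have
\begin{equation}\label{khat}
\widehat k\asymp(R^{-1}+|\omega|)^{-2s},\qquad|\widehat k_1|\le CR^{-\beta}|\omega|^{-2s-\beta},
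\end{equation}
and $\widehat k=\widehat k_0+e^{iR|\omega|}\widehat k_++e^{-iR|\omega|}\widehat k_-$ for $|\omega|\ge1/R$. Near the edge of the support,
\begin{equation}\label{edge}
|k_1(x)|\asymp R^{-\beta-(d-1)/2}(R-|x|)_+^\nu\qquad\text{for }\bigl||x|-R\bigr|\le C .
\end{equation}

\subsection{Interpolation}
We identify $\alpha\in\ell_2(\Xi)$ with the measure $\sum\alpha_\xi\delta_\xi$. Thus $S_\Xi$ consists of the functions $u=k*\alpha$. Let $A=(k(\xi-\zeta))_{\xi,\zeta\in\Xi}$. Then
\begin{equation}\label{energy}
(2\pi)^d\langle A\alpha,\alpha\rangle=\int\widehat k\,|\widehat\alpha|^2=\int|\widehat u|^2/\widehat k .
\end{equation}
By \eqref{khat} this is at least $c\|\alpha\|_{H^{-s}}^2$. Testing against a sum of disjoint bumps gives $\|\alpha\|_{H^{-s}}\ge c\|\alpha\|_2$. Therefore $M:=A^{-1}$ satisfies
\begin{equation}\label{M}
\|M\|_{\ell_2\to\ell_2}\le C .
\end{equation}
We will also use the crude bound $|u|\le CR^{2s}\|\alpha\|_2$, valid on all of $\reals^d$. The Lagrange functions, the interpolant and the Lebesgue constant are
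$$\chi_\xi:=\sum_\zeta M_{\zeta\xi}k(\cdot-\zeta),\qquad I_\Xi f:=\sum_\xi f(\xi)\chi_\xi,\qquad\Lambda:=\sup_{x\in\Omega_R}\sum_\xi|\chi_\xi(x)| .$$
The dilation does not change $\Lambda$.

\section{Localizing the Kernel}
\subsection{The error kernel}
For surface splines, applying a difference to the kernel produces a rapidly decaying function \cite{DR,HS}. Here it leaves behind a spherical shell.

\begin{lemma}\label{error}
Let $D$ be a difference at $y$, and put $L':=L-2s+d$. Then
\begin{gather*}
|k_0*D(x)|\le C(1+|x-y|)^{-L'},\qquad\|k_1*D\|_\infty\le CR^{-\beta-(d-1)/2},\\
\|k*D\|_{H^s}\le C,\qquad\|k_1*D\|_{H^s}\le CR^{-\beta}.
\end{gather*}
\end{lemma}
\begin{proof}
Near the origin, $k_0$ is a polynomial of degree less than $2s-d$ plus $O(|x|^{2s-d})$. For all $x\ne0$ we have $|\nabla^Lk_0(x)|\le C|x|^{-L'}$. Taylor's theorem gives the first estimate.

If $\bigl||x-y|-R\bigr|\le C$, the second estimate follows from \eqref{edge}. Otherwise $k_1$ is smooth on the relevant ball, and there $|\nabla^Lk_1|\le CR^{2s-d-L}\le CR^{-\beta-(d-1)/2}$.

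The last two estimates follow from \eqref{khat}, the bound on $\widehat D$, and $2s>d$.
\end{proof}

With $D=\delta_x-\ca_x$ we have $(\chi_\xi(x))_\xi=\ca_x+M\bigl((k*D)|_\Xi\bigr)$. So \eqref{sample} and \eqref{M} give the estimate behind the bound of \cite{DS}:
\begin{equation}\label{l2}
\sum_\xi|\chi_\xi(x)|^2\le C\qquad(x\in\Omega_R).
\end{equation}

\subsection{The shell reappears in the inverse matrix}
Let $l:=10(C_1+\rho)$ and $Y:=\Xi\cap B(Rx_0,rR)$, so that $\#Y\asymp R^d$. For $y\in Y$ define
$$D_y:=\sum_{i=0}^L(-1)^i\binom Li\ca_{y-ile},\qquad B_y^j:=k_j*D_y,\qquad b_y^j:=B_y^j|_\Xi\quad(j=0,1).$$
The measure $D_y$ is a difference at $y$. It is supported on $\Xi$ and has mass $1$ at $y$.

\begin{proposition}\label{positive}
For every $y\in Y$ we have $\langle b_y^0,Mb_y^1\rangle\le-c_0R^{-2\beta}$, with a constant $c_0>0$.
\end{proposition}
\begin{proof}
We have $M(b_y^0+b_y^1)=D_y$. Also $\langle D_y,b_y^1\rangle=0$, because $k_1$ vanishes for $|x|<R/2$. Hence
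$$\langle b_y^0,Mb_y^1\rangle=-\langle b_y^1,Mb_y^1\rangle .$$
Let $Z$ be the set of $z\in\Xi\cap B(y+Re,rR)$ with $R-l/2\le|z-y|\le R-l/4$. Since $l/4>2\rho$, we have $\#Z\ge cR^{d-1}$. For $z\in Z$ put $D_z':=\sum_{i=0}^L(-1)^i\binom Li\ca_{z+ile}$. This is a difference at $z$, supported on $\Xi$. If $i+i'\ge1$, then
$$|(z+i'le)-(y-ile)|\ge|z-y|+0.9\,l>R+2C_1 .$$
So only one term of $D_z'(B_y^1)$ is nonzero, and $D_z'(B_y^1)=k_1(z-y)$.

The function $u=I_\Xi B_y^1$ agrees with $B_y^1$ on $\Xi$. By \eqref{energy}, \eqref{khat}, \eqref{sample} and \eqref{edge},
$$\langle b_y^1,Mb_y^1\rangle\ge c\int|\omega|^{2s}|\widehat u|^2\ge c\sum_{z\in Z}|k_1(z-y)|^2\ge cR^{-2\beta}.\qedhere$$
\end{proof}

\subsection{Recovering coefficients from singularities}
The translate $k(\cdot-\xi)$ is singular at $\xi$ and on the sphere of radius $R$ about $\xi$. Either singularity can be used to read off the coefficient $\alpha_\xi$ of $u=k*\alpha$.

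Choose $\psi$ with $\psi(0)=1$ and with $\widehat\psi\in C_c^\infty$ supported in $B(e,r/4)$. We will later need to take this support smaller; constants may depend on $\psi$. For $R^{-1}\le\eps\le1$ define
$$\widehat g_0(\omega):=\frac{\eps^d\widehat\psi(\eps\omega)}{\widehat k_0(\omega)},\qquad
\widehat g_1(\omega):=e^{iR|\omega|}\frac{\eps^d\widehat\psi(\eps\omega)}{\widehat k_-(\omega)},$$
and
$$\lambda_\xi^j(u):=\int_Uu(x)g_j(\xi-x)\dif x\qquad(j=0,1).$$
Here $U$ is any measurable set containing $B(\xi+jRe,rR)$. Unless stated otherwise, $U=\Omega_R$.

\begin{lemma}\label{recover}
Let $u=k*\alpha$ with $\alpha\in\ell_2(\Xi)$, and let $\xi\in\Xi$. Then $\|g_0\|_1\le C\eps^{d-2s}$ and
\begin{equation}\label{rec0}
|\alpha_\xi-\lambda_\xi^0(u)|\le C\eps\sum_\zeta\frac{|\alpha_\zeta|}{(1+|\xi-\zeta|)^{2L}}+C\eps^{(d-1)/2}R^{-\beta}\|\alpha\|_2 .
\end{equation}
If $\beta=0$, then $\|g_1\|_\infty\le C\eps^{1-2s}/R$ and
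\begin{equation}\label{rec1}
|\alpha_\xi-\lambda_\xi^j(u)|\le C\eps\|\alpha\|_2\qquad(j=0,1).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{fourier}, the functions $\eps^{2s}g_0(\eps\,\cdot)$ are bounded in the Schwartz class. If $\beta=0$, then $\eps^{2s}g_1$ is a wave of index $1$ and width $\eps$, and $d\ge3$. This gives the two norm bounds. By \eqref{tail} and the crude bound on $u$, it also gives
$$\lambda_\xi^j(u)=\sum_\zeta\alpha_\zeta\,(k*g_j)(\xi-\zeta)+O(R^{-\infty})\|\alpha\|_2 .$$
Now $k*g_0$ equals $\psi(\cdot/\eps)$ plus $(\eps/R)^\beta$ times a sum of waves of indices $\pm1$ and width $\eps$. If $\beta=0$, then $k*g_1$ equals $\psi(\cdot/\eps)$ plus waves of indices $1$ and $2$. The term $\psi(\cdot/\eps)$ contributes $\alpha_\xi$ and the first error term in \eqref{rec0}. The waves have $\ell_2$ norm at most $C\eps^{(d-1)/2}$ on $\xi-\Xi$, and Cauchy--Schwarz finishes the proof.
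\end{proof}

\section{Main Results}
\subsection{Growth of the Lebesgue Constant}
Note that $\nu+1-2s=\beta-(d-1)/2$.

\begin{theorem}\label{lower}
Let $\Phi$ be a truncated polynomial kernel, and let $\Xi$ be quasi-uniform in $\Omega$.
\begin{enumerate}
\item[(a)] In all cases, $\Lambda\ge c\,h^{\nu+1-2s}$.
\item[(b)] If $\beta=0$ and $\Xi=h\ints^d\cap\Omega$, then $\Lambda\ge c\,h^{-d/2}$.
\item[(c)] If $\beta=0$ and $d=3$, then $\Lambda\ge c_\eta h^{-3/2+\eta}$ for every $\eta>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf Part (a).} Fix $y\in Y$. Let $\alpha=Mb_y^1$ and $u=k*\alpha=I_\Xi B_y^1$. By Lemma \ref{error}, \eqref{sample} and \eqref{M},
$$\|\alpha\|_2\le CR^{-\beta},\qquad\|u\|_{L_\infty(\Omega_R)}\le C\Lambda R^{-\beta-(d-1)/2}.$$
Put $\Sigma:=\sum_\xi|\alpha_\xi|(1+|\xi-y|)^{-L'}$. Proposition \ref{positive} and Lemma \ref{error} give $\Sigma\ge cR^{-2\beta}$. The terms with $|\xi-y|>rR$ contribute at most $CR^{d/2-L'}\|\alpha\|_2=o(R^{-2\beta})$. To the other terms we apply \eqref{rec0}. Since $2L>L'+d$ and $L'>d$, we obtain
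$$\Sigma\le C\eps^{d-2s}\|u\|_{L_\infty(\Omega_R)}+C\eps\Sigma+\bigl(C\eps^{1/2}+o(1)\bigr)R^{-2\beta}.$$
For a small fixed $\eps$ this gives $\|u\|_{L_\infty(\Omega_R)}\ge cR^{-2\beta}$. Hence $\Lambda\ge cR^{(d-1)/2-\beta}$.

{\bf Parts (b) and (c).} We start again from $\langle b_y^0,Mb_y^1\rangle\le-c_0$, but now read the coefficients near $y$ from their distant singularities.

Let $\mu\in C_c^\infty(\reals^d\setminus\reals e)$ with $0\le\mu\le1$, and put
$$\widehat w:=\mu\,\widehat k_1,\qquad\alpha^y:=M\bigl((w*D_y)|_\Xi\bigr),\qquad u_y:=k*\alpha^y=\sum_{z\in\Xi}(w*D_y)(z)\,\chi_z .$$
As in Lemma \ref{error}, $\|\alpha^y\|_2\le C$, and
$$\|\alpha^y-Mb_y^1\|_2^2\le C\int(1-\mu)^2\min(1,|\omega|^{2L})|\omega|^{-4s}(1+|\omega|)^{2s}\dif\omega .$$
This integral can be made arbitrarily small by the choice of $\mu$. So we can fix $\mu$ and a constant $C_2$ such that
$$\Bigl|\langle b_y^0,Mb_y^1\rangle-\sum_{|\xi-y|\le C_2}B_y^0(\xi)\alpha_\xi^y\Bigr|\le c_0/4\qquad(y\in Y).$$
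Next fix $\psi$ so that no vector in the support of $\widehat\psi$ is parallel to one in the support of $\mu$. Finally fix $\eps$ so small that two conditions hold. First, all frequencies of $g_1$ are longer than those of $w$. Second, replacing $\alpha_\xi^y$ by $\lambda_\xi^1(u_y)$, with $U=B(R(x_0+e),3rR)$, changes the sum above by at most $c_0/4$. The latter is possible by \eqref{rec1}.

Take $\vartheta\in C_c^\infty(B(x_0,r))$ with $0\le\vartheta\le1$ and $\vartheta=1$ near $x_0$. Multiplying by $\vartheta(y/R)$ and summing over $y\in Y$ gives
\begin{equation}\label{corr}
\Bigl|\int_U\sum_{z\in\Xi}\chi_z(x)F(x,z)\dif x\Bigr|\ge cR^d,
\end{equation}
where
$$F(x,z):=\sum_{y\in Y}\vartheta(y/R)\sum_{|\xi-y|\le C_2}\ \sum_\zeta B_y^0(\xi)\,D_y(\{\zeta\})\,g_1(\xi-x)\,w(z-\zeta).$$

Choose a Schwartz function $\varrho$, independent of $R$, with $\varrho*g_1=g_1$ and $\varrho*w=w$. Then
$$F(x,z)=\iint F_{\sigma(v,v')}(x-v,z-v')\dif v\dif v',$$
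where $F_\sigma$ is formed from $g_1$ and $w$ as in Lemma \ref{two}, and
$$\sigma_y(v,v')=\vartheta(y/R)\sum_{|\xi-y|\le C_2}\ \sum_\zeta B_y^0(\xi)\,D_y(\{\zeta\})\,\varrho(\xi-y-v)\,\varrho(y+v'-\zeta).$$
These weights are $O\bigl((1+|v|+|v'|)^{-K}\bigr)$ for every $K$. The function $w$ is a sum of two waves, of indices $\pm1$, and Lemma \ref{two} applies to each.

On a grid, the double sum in $\sigma_y$ does not depend on $y$. So $|F|\le CR^{-d/2}$ by Lemma \ref{two}(a), and \eqref{corr} gives $\Lambda\ge cR^{d/2}$. This is (b).

If $d=3$, then $\|F\|_{L_4(\reals^6)}\le C_\eta R^\eta$ by Lemma \ref{two}(b). Since $F(x,\cdot)=\varrho*F(x,\cdot)$, the same bound holds in $L_4(U\times\Xi)$, with counting measure on $\Xi$. Let $X(x,z):=\chi_z(x)$ on $U\times\Xi$. Then $\|X\|_1\le C\Lambda R^3$, and $\|X\|_2^2\le CR^3$ by \eqref{l2}. By \eqref{corr} and H\"older's inequality,
$$cR^3\le\|X\|_{4/3}\|F\|_4\le\|X\|_1^{1/2}\|X\|_2^{1/2}\|F\|_4\le C_\eta\Lambda^{1/2}R^{9/4+\eta}.$$
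Thus $\Lambda\ge c_\eta R^{3/2-2\eta}$, which is (c).
\end{proof}

\begin{corollary}
Let $\Phi$ be a Wendland kernel on $\reals^3$, and let $\Omega$ be bounded. For every sequence of quasi-uniform sets with fixed $\rho$ and $h\to0$, and every $0<t<3/2$, there is $f\in C^t(\overline\Omega)$ whose interpolants are unbounded in $L_\infty(\Omega)$.
\end{corollary}
\begin{proof}
Any data $\pm h^t$ are matched by a sum of disjoint bumps with bounded $C^t$ norm. Hence $\|I_\Xi\|_{C^t\to L_\infty}\ge ch^t\Lambda\to\infty$, and the uniform boundedness principle applies.
\end{proof}

\begin{note}
For $f\in H^t$ with $d/2<t\le s$, the classical uniform error bound for interpolation is $O(h^{t-d/2})$ \cite{Wend,NWW}. The same bumps show that for Wendland kernels on grids in odd dimension, this rate is sharp even on the unit ball of $C^t$.
\end{note}

\subsection{Stable Kernels}
\begin{theorem}\label{upper}
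Let $\Phi$ be a truncated polynomial kernel, and let $\Xi$ be quasi-uniform in $\Omega$. Then $\Lambda\le Ch^{-d/2}$. If $\Omega=\reals^d$ and $\beta>0$, then
$$\Lambda\asymp1+h^{\nu+1-2s}.$$
Consequently, the Lebesgue constants on $\reals^d$ are bounded if and only if $\nu\ge2s-1$. In that case
$$\|f-I_\Xi f\|_\infty\le C_t\,h^t\|f\|_{C^t(\reals^d)}\qquad(0<t<2s).$$
\end{theorem}
\begin{proof}
For bounded $\Omega$, the first claim is that of \cite{DS}, and it follows from \eqref{l2}. The lower bounds follow from Theorem \ref{lower}(a) and $\Lambda\ge1$. It remains to prove the upper bounds for $\Omega=\reals^d$.

{\bf Step 1: a Green's operator.} Let $\cL:H^s\to H^{-s}$ be the Fourier multiplier $1/\widehat k$, and let $V:=\{f\in H^s:f|_\Xi=0\}$. Apply \eqref{sample} to the differences $\delta_y-\ca_y$, $y\in x+\ints^d$, and integrate over $x\in[0,1]^d$. This gives $\|f\|_2^2\le C\int|\omega|^{2s}|\widehat f|^2$ for $f\in V$. So $\cL$ is bounded, and coercive on $V$, uniformly in $R$.

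Define $G:H^{-s}\to V$ by requiring that $\cL Gf-f$ annihilate $V$. For $\lambda=\delta_x-\sum\chi_\xi(x)\delta_\xi$ we have $k*\lambda\in V$. Hence
\begin{equation}\label{green}
\cL G\delta_x=\delta_x-\sum_\xi\chi_\xi(x)\delta_\xi .
\end{equation}
Let $\theta_n=\theta(\cdot-n)$, $n\in\ints^d$, be a smooth, compactly supported partition of unity. Let $X^\pm$ be the spaces with norms $\sum_n\|\theta_nf\|_{H^{\pm s}}$. By \eqref{green}, $\Lambda\le C+C\|\cL G\|_{X^-\to X^-}$.

{\bf Step 2: decay from commutators.} We use the familiar link between off-diagonal decay and smoothness under modulation; see, e.g., \cite{GK}. For an operator $\cT$ between two of the spaces $H^{\pm s}$, put $\cT_b:=e^{-ib\cdot x}\cT e^{ib\cdot x}$. Write $\cT\in\cO(a)$ if $b\mapsto\cT_b$ is smooth near $0$ and
$$\bigl\|\partial_b^\gamma\cT_b|_{b=0}\bigr\|\le CR^{|\gamma|-a}\qquad(|\gamma|\le d).$$
Call $\cT$ {\em local} if these norms are at most $C$. By the Leibniz rule, $\cO(a)\cO(a')\subset\cO(a+a')$.

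Let $\cT\in\cO(a)$, and let $f$ have norm $1$ and support in $B(n_0,C)$. Differentiate the identity $e^{-ib\cdot(x-n_0)}\cT f=\cT_b(e^{-ib\cdot(x-n_0)}f)$ at $b=0$. This shows that $((x-n_0)/R)^\gamma\cT f$ has norm at most $CR^{-a}$ for $|\gamma|\le d$. Since $\|g\|^2\asymp\sum_n\|\theta_ng\|^2$ in $H^{\pm s}$,
\begin{equation}\label{weighted}
\sum_n(1+|n-n_0|/R)^{2d}\|\theta_n\cT f\|^2\le CR^{-2a}.
\end{equation}
By Cauchy--Schwarz, $\cT$ has norm at most $CR^{d/2-a}$ between the corresponding spaces $X^\pm$. The same argument with $1$ in place of $R$ shows that local operators are uniformly bounded between these spaces.

All derivatives of $1/\widehat\Phi$ are $O((1+|\omega|)^{2s})$ by Lemma \ref{fourier}, so $\cL\in\cO(0)$. Modulations preserve $V$, so $G_b$ is the Green's operator of $\cL_b$. Differentiating the inverse gives $G\in\cO(0)$. Thus $\Lambda\le CR^{d/2}$.

{\bf Step 3: expansion for $\beta>0$.} Put $a:=\min(\beta,(d-1)/2)$, so that $a\ge1/2$. For large $|\omega|$,
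$$1/\widehat\Phi=1/p_0-\widehat\Phi_1/p_0^2+\widehat\Phi_1^2/(p_0^2\widehat\Phi).$$
Hence $1/\widehat\Phi=q_0+q_1+q_2$ on $\reals^d$, where:
\begin{itemize}
\item $q_0\asymp(1+|\omega|)^{2s}$ is a symbol of order $2s$;
\item $q_1=\sum_\pm e^{\pm i|\omega|}q_\pm$, with symbols $q_\pm$ of order $2s-a$ that vanish near $0$;
\item all derivatives of $q_2$ are $O((1+|\omega|)^{2s-2a})$.
\end{itemize}
Let $\cL_j$ be the multiplier $R^{-2s}q_j(R\omega)$. Since $2s\ge d+1$, the operator $\cL_0$ is local, $\cL_1\in\cO(a)$ and $\cL_2\in\cO(2a)$. The Green's operator $G_0$ of $\cL_0$ exists and is local, by the arguments above. Iterating $G=G_0-G(\cL_1+\cL_2)G_0$ gives
$$G-(G_0-G_0\cL_1G_0)\in\cO(2a),\qquad\cL G-\bigl(\cL_0G_0+(1-\cL_0G_0)\cL_1G_0\bigr)\in\cO(2a).$$
Operators in $\cO(2a)$ have norm at most $CR^{d/2-2a}\le CR^{(d-1)/2-a}$ between the spaces $X^\pm$. So the bound on $\Lambda$ will follow from
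\begin{equation}\label{L1}
\|\cL_1\|_{X^+\to X^-}\le CR^{(d-1)/2-a}.
\end{equation}

By translation invariance it suffices to consider $f$ with $\|f\|_{H^s}=1$ and support in $B(0,C)$. Let $\ell(\omega)=R^{-2s}q_1(R\omega)$. The Fourier transform of $R^{-1}(R^2-|x|^2)\cL_1f$ is
$$R^{-1}\bigl[(\Delta+R^2)\ell\bigr]\widehat f+2R^{-1}\nabla\ell\cdot\nabla\widehat f+R^{-1}\ell\,\Delta\widehat f .$$
The function $(\Delta+1)q_1$ has the same form as $q_1$, with symbols of order $2s-a-1$. Therefore all three multipliers in this display belong to $\cO(a)$. So \eqref{weighted} holds both for $\cL_1f$ and for $R^{-1}(R^2-|x|^2)\cL_1f$. Together these give
$$\sum_n(1+|n|/R)^{2d}\bigl(1+\bigl||n|-R\bigr|\bigr)^2\|\theta_n\cL_1f\|_{H^{-s}}^2\le CR^{-2a}.$$
The reciprocals of the weights sum to at most $CR^{d-1}$, and \eqref{L1} follows.

{\bf Step 4: the error estimate.} Let $\nu\ge2s-1$, so that $a=(d-1)/2$. By Step 3, $\|G\delta_x\|_1\le C$. Also $\cL:X^+\to X^-$ is bounded uniformly in $R\ge1$, a statement that does not involve $\Xi$. It follows that $\cL(\varrho*\varrho)$ is bounded in $L_1$ for each fixed Schwartz function $\varrho$.

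Return to the original variables, and let $f$ be bounded with spectrum in $B(0,2^j)$, $j\ge0$. The last observation, with $R=2^j$, shows that the multiplier $1/\widehat\Phi$ sends $f$ to a function bounded by $C2^{2sj}\|f\|_\infty$. By \eqref{green}, the interpolation error at $x$ is obtained by integrating $G\delta_x$ against $\cL f$. Together with $\Lambda\le C$, this gives
$$\|f-I_\Xi f\|_\infty\le C\min\bigl(1,(2^jh)^{2s}\bigr)\|f\|_\infty .$$
The Littlewood--Paley pieces of a function $f\in C^t$ have uniform norm at most $C2^{-jt}\|f\|_{C^t}$. Summing over $j$ finishes the proof.
\end{proof}

\begin{note}
By Note \ref{wendland}, Wendland's kernels on $\reals^d$ with $d$ even have $\Lambda\asymp h^{1-d/2}$ for all quasi-uniform centers. So they are stable in the plane and in no higher dimension. The kernels $\phi_{2d-1,m}$ are stable on $\reals^d$.
\end{note}

\subsection{Arbitrary Projections}
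\begin{theorem}\label{proj}
Let $\beta=0$, let $\Omega$ be bounded, and let $\Xi$ be quasi-uniform. Every linear projection $P$ of $C(\overline\Omega)$ onto $S_\Xi$ satisfies
$$\|P\|\ge c\,h^{-1/(2s)}.$$
The same lower bound holds for the $L_\infty(\Omega)$ condition number of every basis of $S_\Xi$.
\end{theorem}
\begin{proof}
For $y\in Y$ and $j=0,1$, write $PB_y^j=k*\alpha^{y,j}$. Since $B_y^0+B_y^1=k*D_y\in S_\Xi$, we have $\alpha^{y,0}+\alpha^{y,1}=D_y$. In particular
\begin{equation}\label{one}
\alpha_y^{y,0}+\alpha_y^{y,1}=1 .
\end{equation}
By Lemma \ref{error}, $\|\sum_y\pm B_y^0\|_\infty\le C$ for all choices of signs. Hence $\sum_y|PB_y^0|\le C\|P\|$ on $\overline{\Omega}_R$. By \eqref{M},
$$\sum_y\|\alpha^{y,0}\|_2\le C\sum_y\sum_{\xi\in\Xi}|PB_y^0(\xi)|\le CR^d\|P\| .$$
The same bound holds for $\alpha^{y,1}=D_y-\alpha^{y,0}$, since $\|P\|\ge1$.

We read the first term of \eqref{one} with $\lambda_y^1$ and the second with $\lambda_y^0$. By Lemmas \ref{error} and \ref{recover},
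\begin{align*}
\sum_y|\lambda_y^1(PB_y^0)|&\le\|g_1\|_\infty\int_{\Omega_R}\sum_y|PB_y^0|\le C\eps^{1-2s}R^{d-1}\|P\|,\\
\sum_y|\lambda_y^0(PB_y^1)|&\le\|g_0\|_1\|P\|\sum_y\|B_y^1\|_\infty\le C\eps^{1-2s}R^{d-1}\|P\| .
\end{align*}
Summing \eqref{one} over $y$ and using \eqref{rec1}, we get $R^d\le CR^d\|P\|(\eps^{1-2s}/R+\eps)$. Now take $\eps=R^{-1/(2s)}$.

Finally, suppose that a basis satisfies $c_1\|a\|_\infty\le\|\sum a_iv_i\|_{L_\infty(\Omega)}\le c_2\|a\|_\infty$. Extending its coordinate functionals by the Hahn--Banach theorem gives a projection of norm at most $c_2/c_1$.
\end{proof}

\subsection{Best Approximation}
The last theorem places no restriction on how the approximant is found. The target is supported away from the boundary.

\begin{theorem}\label{jackson}
Let $\beta=0$, let $\Omega$ be bounded, and let $\Xi$ be quasi-uniform. Put $\delta:=1/(6s^2)$. For every $t>0$ there is a smooth function $f$, supported in a fixed compact subset of $\Omega$, with $\|f\|_{C^t}\le1$ and
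$$\inf_{u\in S_\Xi}\|f-u\|_{L_\infty(\Omega)}\ge c_t\,h^{(1-\delta)t}.$$
\end{theorem}
\begin{proof}
Put $T:=R^\delta$ and $\eps:=T^{-3s}$. We construct a function $\lambda$ of frequency about $1/T$ that almost annihilates $S_\Xi$.

{\bf Step 1: a test function.} The set $\partial\Omega$ is nowhere dense. After moving $x_0$ slightly, and then by a multiple of $e$, we may therefore assume that for some $n\ge1$,
$$x_0,\,x_0+e,\dots,x_0+ne\in\Omega,\qquad x_0-e,\ x_0+(n+1)e\notin\overline\Omega .$$
Decrease $r$ so that the balls of radius $5r$ about all these points miss $\partial\Omega$. Take $\widehat\psi$ supported in $B(e,r/(20n))$.

For $T\omega$ in the support of $\widehat\psi$, solve the tridiagonal system
$$\widehat k_+\gamma_{j-1}+\widehat k_0\gamma_j+\widehat k_-\gamma_{j+1}=\delta_{j0}\quad(0\le j\le n),\qquad\gamma_{-1}=\gamma_{n+1}=0 .$$
It is uniformly diagonally dominant by Lemma \ref{fourier}. So the functions $T^{2s}\gamma_j(\cdot/T)$ are bounded in $C^\infty$. Cramer's rule gives $\gamma_n=(-\widehat k_+)^n/\det$, and hence $|\gamma_n|\asymp T^{-2s}$. Define
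$$H:=\sum_{j=0}^nH_j,\qquad\widehat H_j(\omega):=T^d\widehat\psi(T\omega)\gamma_j(\omega)e^{ijR|\omega|}.$$
Outside $B(-jRe,rR/2)$, the function $H_j$ is $O(R^{-\infty})$ in both $L_1$ and $L_\infty$. Moreover, $k*H$ equals $\psi(\cdot/T)$ plus waves of indices $-1$ and $n+1$. For $y\in B(Rx_0,rR)$ and $\zeta\in\Xi$, these waves are $O(R^{-\infty})$ at $y-\zeta$, by \eqref{tail} and the choice of $x_0$. Thus, for $u=k*\alpha$,
\begin{equation}\label{test}
(u*H)(y)=\sum_{|\zeta-y|\le rR}\alpha_\zeta\,\psi\bigl((y-\zeta)/T\bigr)+O(R^{-\infty})\|\alpha\|_2 .
\end{equation}

{\bf Step 2: a random sum.} Let $J=\lceil R/T\rceil$. Take independent points $y_1,\dots,y_J$, uniformly distributed in $B(Rx_0,rR)$, and independent random signs $\sigma_i$. Put
$$\lambda(x):=\sum_{i=1}^J\sigma_iH(y_i-x),\qquad a:=T^{-2s}(T/R)^{(d-1)/2}.$$
Let $x\in B(R(x_0+ne),rR/2)$. Up to $O(R^{-\infty})$, only $H_n$ contributes to $H(y_i-x)$. So $|H(y_i-x)|\le Ca$ by \eqref{wave}, and Plancherel's theorem gives
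$$\E|H(y_i-x)|^2\asymp R^{-d}\|H_n\|_2^2\asymp R^{-d}T^{d-4s}\asymp a^2/J .$$
Hence $\E|\lambda(x)|^2\asymp a^2$ and $\E|\lambda(x)|^4\le Ca^4$. By H\"older's inequality, $\E|\lambda(x)|\ge ca$. Therefore
$$\E\|\lambda\|_1\ge c\,aR^d,\qquad\text{and}\quad aR^d\to\infty .$$

Let $W$ be the supremum of $|\int u\lambda|$ over all $u=k*\alpha$ with $\|u\|_{L_\infty(\Omega_R)}\le1$. For such $u$ we have $\|\alpha\|_2\le CR^{d/2}$, by \eqref{M}. By \eqref{rec1}, $\alpha_\zeta=\lambda_\zeta^0(u)+\langle\alpha,E_\zeta\rangle$, with vectors $E_\zeta$ that do not depend on $u$ and satisfy $\|E_\zeta\|_2\le C\eps$. Insert this in \eqref{test}, and use $\sum_\zeta|\psi((y-\zeta)/T)|\le CT^d$. We obtain
$$W\le CJT^d\eps^{d-2s}+CR^{d/2}\Bigl\|\sum_i\sigma_iv_i\Bigr\|_2,$$
where $v_i$ depends only on $y_i$ and $\|v_i\|_2\le CT^d\eps$. The last norm has expectation at most $CJ^{1/2}T^d\eps$. Since $3\le d<2s$,
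\begin{align*}
\frac{\E W}{aR^d}&\le C\,T^{2s+(d-1)/2}R^{-(d-1)/2}\eps^{d-2s}+C\,T^{2s+d/2}\eps\\
&\le C\,T^{6s^2-6s}/R+C\,T^{d/2-s}\longrightarrow0 .
\end{align*}
So for any fixed $C_3$ and all large $R$, some outcome satisfies
\begin{equation}\label{outcome}
\|\lambda\|_1\ge2C_3W+1 .
\end{equation}

{\bf Step 3: the target.} Let $\varrho$ be an even Schwartz function with $\widehat\varrho=1$ on $B(0,2)$. Put $\varrho_T=T^{-d}\varrho(\cdot/T)$ and $C_3=\|\varrho\|_1+1$. Let $\vartheta\in C_c^\infty(\Omega)$, $0\le\vartheta\le1$, be equal to $1$ on the balls $B(x_0+je,2r)$, $0\le j\le n$. Define
$$f:=\vartheta(\cdot/R)\,\bigl(\varrho_T*\overline{\operatorname{sgn}\lambda}\bigr).$$
We have $\varrho_T*\lambda=\lambda$, and $\lambda$ is $O(R^{-\infty})$ in $L_1$ on the set where $\vartheta(\cdot/R)\ne1$. Hence $\int f\lambda=\|\lambda\|_1+o(1)$.

Suppose that $u\in S_\Xi$ and $|f-u|\le1/2$ on $\Omega_R$. Then $|u|\le C_3$ on $\Omega_R$ and $|u|\le R^C$ elsewhere, so
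$$C_3W\ge\Bigl|\int u\lambda\Bigr|\ge\tfrac12\|\lambda\|_1-o(1).$$
This contradicts \eqref{outcome}. Thus the real or the imaginary part of $f$ has distance at least $1/4$ from $S_\Xi$. In the original variables, $\|f\|_{C^t}\le C_t(R/T)^t=C_th^{-(1-\delta)t}$. Normalizing $f$ proves the theorem.
\end{proof}

\section{Concluding Remarks}
The native space of a kernel does not determine its behavior in the uniform norm. Hangelbroek and Schmid single out the ability to replace a kernel by nearby translates, with a localized error, as the hard part of their method. Theorems \ref{proj} and \ref{jackson} show that when this fails, the conclusions can fail with it. For truncated polynomial kernels on $\reals^d$ the remedy is cheap: raise the order of the zero at the edge to $2s-1$.

Several questions remain open.
\begin{itemize}
\item For $\beta=0$, $d\ge5$ and general centers, we have only proved $ch^{-(d-1)/2}\le\Lambda\le Ch^{-d/2}$. The missing ingredient is an analogue of Lemma \ref{two}(b). For $d=3$ we do not know whether the loss $h^\eta$ is necessary.
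\item The exponents in Theorems \ref{proj} and \ref{jackson} have not been optimized.
\item Our lower bounds hold on bounded domains, but for $\beta>0$ the matching upper bound is proved only on $\reals^d$.
\item We have not treated compactly supported kernels on spheres or on $SO(3)$. The mechanism involves only the two singularities of the kernel, so we expect the same threshold $\nu=2s-1$ there.
\end{itemize}

\end{document}
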